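\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{Prop*}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\X}{\mathfrak X}\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\ov}{\overline}\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\title{Maximal $\pi$-subgroups and subnormal subgroups:\\ a theorem of Sylow type and an undecidable problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that if a set $\pi$ of primes contains neither $2$ nor $3$, then a maximal $\pi$-subgroup of any finite group meets every subnormal subgroup in a maximal $\pi$-subgroup. For every other class closed under subgroups, quotients and extensions, the obvious cases aside, this property fails, and no algorithm can recognize the intersections that occur, that is, Wielandt's submaximal subgroups.
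\end{abstract}

\section*{Introduction}

Inductive arguments with Sylow subgroups rest on the following fact.

\begin{Prop*}
If $P$ is a Sylow $p$-subgroup of a finite group $G$ and $A$ is subnormal in $G$, then $P\cap A$ is a Sylow $p$-subgroup of $A$.
\end{Prop*}

The same holds for $\pi$-Hall subgroups. It is the starting point of their theory, including the Frattini Argument of Revin and Vdovin \cite{RV}, which reduces the existence of a $\pi$-Hall subgroup to a normal subgroup and the quotient. In general there are no $\pi$-Hall subgroups, and one would like such a reduction for the maximal $\pi$-subgroups, which always exist.

A nonempty class $\X$ of finite groups is {\it complete} if it is closed under subgroups, quotients and extensions. Examples are the $\pi$-groups and the solvable groups. We write $\pi(\X)$ for the set of primes dividing the orders of groups in $\X$. An $\X$-subgroup that is maximal under inclusion is {\it $\X$-maximal} ({\it $\pi$-maximal} for the class of $\pi$-groups).

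The Proposition does not extend to all $\X$. In the example of \cite[Remark~1]{RV}, the graph automorphism interchanges the two classes of $\{2,3\}$-Hall subgroups of $\GL_3(2)$. As a result, a Sylow $2$-subgroup of $\Aut(\GL_3(2))$ is $\{2,3\}$-maximal, but its intersection with $\GL_3(2)$ is not. To restore induction, Wielandt \cite{W80} proposed to study all intersections of this kind. A subgroup $H$ of $G$ is {\it $\X$-submaximal} if $G$ embeds as a subnormal subgroup in a finite group $G^*$ so that $H=K\cap G$ for some $\X$-maximal subgroup $K$ of $G^*$.

This program is surveyed in \cite{GRs}. The $\pi$-submaximal subgroups of minimal nonsolvable groups are known \cite{GRm}. An $\X$-submaximal subgroup has $\pi(\X)'$-index in its normalizer \cite{RSV}. If the $\X$-maximal subgroups of a group are conjugate, then so are the $\X$-submaximal ones \cite{GRV}. Two basic questions remain. For which $\X$ is the new notion really wider than the old one? And, since the definition ranges over infinitely many overgroups, how can one tell from $G$ itself which subgroups are submaximal? Our main results answer both.

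\begin{Theo}\label{T1}
Let $\pi$ be a set of primes with $2,3\notin\pi$. If $K$ is a $\pi$-maximal subgroup of a finite group $G$ and $A$ is subnormal in $G$, then $K\cap A$ is a $\pi$-maximal subgroup of $A$.
\end{Theo}

\begin{Theo}\label{T2}
Let $\X$ be a complete class other than the class of all finite groups. Suppose that $|\pi(\X)|\geq2$ and that $\pi(\X)$ contains $2$ or $3$. Then there is no algorithm that decides, given the multiplication table of a finite group $G$ and a subgroup $H$, whether $H$ is $\X$-submaximal in $G$.
\end{Theo}

\begin{Rem}
Theorem~\ref{T2} applies to solvable groups, to groups of odd order and to $\{2,3\}$-groups. For these classes, no computable function of $|G|$ bounds the order of the overgroup $G^*$ that is needed. The groups $G$ in the proof are split extensions of an elementary abelian group by a direct product of copies of two fixed simple groups.
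\end{Rem}

\begin{Rem}
In his lectures \cite{W64}, Wielandt required $G$ to be normal in $G^*$. That condition on $H$ can be checked in $\Aut(G)$: it says that $H$ is a maximal $B$-invariant $\X$-subgroup for some $\X$-subgroup $B\leq\Aut(G)$. Our proof shows that undecidability begins with embeddings $G\unlhd N\unlhd G^*$.
\end{Rem}

\begin{Cor}\label{C1}
Let $\X$ be a complete class with decidable membership. The following are equivalent.
\begin{itemize}
\item[$(1)$] In every finite group, all $\X$-submaximal subgroups are $\X$-maximal.
\item[$(2)$] There is an algorithm recognizing $\X$-submaximal subgroups.
\item[$(3)$] $\X$ contains all finite groups, or $|\pi(\X)|\leq1$, or $2,3\notin\pi(\X)$.
\end{itemize}
\end{Cor}

Theorem~\ref{T1} gives the desired reduction to a normal subgroup and subgroups of the quotient. The next two statements may be compared with \cite[Corollaries~2 and~3]{RV}.

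\begin{Cor}\label{C2}
Let $2,3\notin\pi$ and $A\unlhd G$. Let $H_1,\dots,H_m$ represent the $G$-classes of $\pi$-maximal subgroups of $A$. Then the conjugacy classes of $\pi$-maximal subgroups of $G$ correspond bijectively to the pairs $(i,\mathcal C)$, where $\mathcal C$ is a conjugacy class of $\pi$-maximal subgroups of $AN_G(H_i)/A$.
\end{Cor}

\begin{Cor}\label{C3}
Let $2,3\notin\pi$, and let a $\pi$-group $B$ act on $G$. Then every $B$-invariant $\pi$-subgroup of $G$ lies in a $B$-invariant $\pi$-maximal subgroup.
\end{Cor}

The proof of Theorem~\ref{T1} uses the classification of finite simple groups. The proof of Theorem~\ref{T2} encodes a finite piece of a Cayley graph in $G$, so that a suitable overgroup $G^*$ must complete it. The use of a noninvariant module to obstruct an outer automorphism comes from the examples in \cite{RZ,RSV}. The undecidability of a completion problem for partial permutations was proved by Bridson and Wilton \cite{BW}.

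\section{Preliminary results}

Groups are finite unless they are algebraic or given by a presentation. We use the Odd Order Theorem without comment, and refer to \cite{GLS} for groups of Lie type. If $S$ is such a simple group in characteristic $p$, then by the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS} the normalizer in $\Aut(S)$ of a nontrivial $p$-subgroup of $S$ normalizes a proper parabolic subgroup.

\begin{Lemma}\label{sep}
In a $\pi$-separable group, the $\pi$-maximal subgroups are $\pi$-Hall subgroups and are conjugate. If $A\unlhd G$ is $\pi$-separable, then $K\mapsto KA/A$ induces a bijection between the classes of $\pi$-maximal subgroups of $G$ and of $G/A$.
\end{Lemma}
\begin{proof}
For the first claim see \cite[Ch.~V, Theorem~3.7]{Suz}. For the second, apply the first to preimages of $\pi$-subgroups of $G/A$.
\end{proof}

\begin{Lemma}\label{WH}
If $K$ is $\pi$-maximal in $G$ and $A\unlhd G$, then $N_A(K\cap A)/(K\cap A)$ is a $\pi'$-group.
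\end{Lemma}
\begin{proof}
This is the Wielandt--Hartley theorem; see \cite{Har,RSV}.
\end{proof}

\begin{Lemma}\label{comp}
If $K$ is $\X$-maximal in $G$ and $S$ is a nonabelian simple subnormal subgroup of $G$, then $K\cap S$ is a maximal $N_K(S)$-invariant $\X$-subgroup of $S$.
\end{Lemma}
\begin{proof}
The distinct $K$-conjugates of an $N_K(S)$-invariant $\X$-subgroup of $S$ generate their direct product (cf.\ \cite[Lemma~9]{RV}). This is an $\X$-group normalized by $K$, so it lies in $K$.
\end{proof}

Call a group $A$ {\it $\pi$-good} if, whenever a $\pi$-group $B$ acts on $A$, every maximal $B$-invariant $\pi$-subgroup of $A$ is $\pi$-maximal.

\begin{Lemma}\label{red}
If all nonabelian simple sections of $A$ are $\pi$-good, then so is $A$.
\end{Lemma}
\begin{proof}
We use induction on $|A|$. Let $H$ be a maximal $B$-invariant $\pi$-subgroup, and let $M$ be a $\pi$-group with $H\leq M\leq A$. Then $K=HB$ is $\pi$-maximal in $G=A\rtimes B$. Take a minimal normal subgroup $L$ of $G$ inside $A$.

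If $L$ is a $\pi$- or $\pi'$-group, then $HL/L$ is $\pi$-maximal in $A/L$ by Lemma~\ref{sep} and induction. So $M\leq HL$, and $M=H$. Otherwise $L$ is a product of nonabelian simple groups, and $H$ meets each of them in a $\pi$-maximal subgroup by Lemma~\ref{comp}. Hence $M\cap L=H\cap L$. Thus $M$ lies in the proper $B$-invariant subgroup $N_A(H\cap L)$, and induction gives $M=H$.
\end{proof}

We need a theorem of P.~Hall \cite[Theorem~5.4.9]{Gor}. If $R$ is nilpotent of odd order and its characteristic abelian subgroups are cyclic, then $R=Z(R)E$, where $E$ is a characteristic subgroup whose nontrivial Sylow subgroups are extraspecial of prime exponent.

\begin{Lemma}\label{gal}
Let $\pi$ be a set of odd primes containing the characteristic of $\F_q$, let $J$ be $\pi$-maximal in $\GL_n(q)$, and let $\tau$ be a field automorphism of odd order. Then $J^\tau$ is conjugate to $J$ in $\GL_n(q)$.
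\end{Lemma}
\begin{proof}
If $J$ is reducible, it consists of all block triangular matrices with diagonal blocks in two $\pi$-maximal groups of smaller degree. If $J$ is imprimitive, it is the wreath product of such a group with a permutation group. In both cases induction applies.

Let $J\ne1$ be primitive. Write $R=F(J)=ZE$ with $Z=Z(R)$, as above. Then $Z$ spans a field $\E$, and the centralizer of $R$ is some $\GL_c(\E)$. It meets $J$ in $Z\neq1$, so $c=1$ by Lemma~\ref{WH}. Thus $E$ is absolutely irreducible over $\E$.

Extend $\tau$ to an automorphism of $\E$ of odd order. On $Z(E)$ it acts as $z\mapsto z^{a^2}$ for some integer $a$. Some automorphism of $E$ acts in this way on $Z(E)$ and as the $a$th power on $E/Z(E)$. It is induced by a $\tau$-semilinear map $y$, because a faithful irreducible $\E E$-module is determined by its central character. For $j\in J$, the commutator $[y,j]$ is $\E$-linear and centralizes $E/Z(E)$, so it lies in $\E^*E$. Hence $y$ normalizes the solvable group $\E^*J$, in which $J$ is a $\pi$-Hall subgroup. So $J^y$ is conjugate to $J$.
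\end{proof}

The last two lemmas serve for Theorem~\ref{T2}.

\begin{Lemma}\label{nov}
Let $\X$ be as in Theorem~{\rm\ref{T2}}, and let $\pi=\pi(\X)$. There exist primes $r,\ell\in\pi$, a nonabelian simple group $S$ with an automorphism $\alpha$ of order $r$, a subgroup $H\leq S$, and an absolutely irreducible $\F_\ell S$-module $W$ with the following properties. Here $W_j$, $j\in\mathbb Z_r$, is the conjugate of $W$ by $\alpha^j$.
\begin{itemize}
\item[$(1)$] $H$ is a maximal $\alpha$-invariant $\X$-subgroup.
\item[$(2)$] The $W_j$ are pairwise nonisomorphic, and an automorphism of $S$ that permutes their isomorphism types does so by a shift $j\mapsto j+c$.
\item[$(3)$] If an $\X$-subgroup $B\leq\Aut(S)$ normalizes $H$ and fixes the type of $W$, then $H$ lies properly in a $B$-invariant $\X$-subgroup of $S$.
\end{itemize}
\end{Lemma}
\begin{proof}
Note that $\X$ contains all solvable $\pi$-groups.

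Suppose that $2,3\in\pi$. Every finite group embeds in some $\SL_n(2)$, so there is a least $n\geq3$ with $S=\SL_n(2)\notin\X$. Let $r=\ell=2$ and let $W$ be the natural module. Let $H$ be the stabilizer of an incident point and hyperplane, and let $\alpha$ be a graph automorphism normalizing $H$. There are exactly two subgroups strictly between $H$ and $S$. They lie in $\X$ and are interchanged by $\alpha$. The automorphisms fixing $W$ are inner, so (1)--(3) hold.

Suppose that $2\in\pi$ and $3\notin\pi$. Choose $p\in\pi$ with $p\geq5$. Let $r=2$, $\ell=p$, $S={\rm PSL}_3(p)$, let $\alpha$ be the inverse transpose, and let $W$ be the symmetric cube of the natural module. Then (2) holds. Let $H$ be a maximal $\alpha$-invariant $\X$-subgroup containing an $\alpha$-invariant Sylow $2$-subgroup $R$. The only nonabelian simple $3'$-groups are the Suzuki groups, and $R$ has an abelian subgroup of index $2$, so $H$ is solvable. By the Fong--Swan theorem it is not absolutely irreducible in degree $3$. Over $\ov\F_p$, the group $R$ fixes just one point and one line of the projective plane, and they are not incident. As $H^\alpha=H$, the group $H$ fixes both. So $H$ does not contain the unipotent radical $U$ of the stabilizer of this point. A group $B$ as in (3) lies in ${\rm PGL}_3(p)$, so it normalizes $UH$.

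Finally, suppose that $2\notin\pi$ and $3\in\pi$. Choose $p\in\pi$ with $p\geq5$. Let $r=3$, $\ell=p$, $S={\rm P}\Omega_8^+(p^2)$, and let $\alpha$ be the standard triality automorphism. Let $W$ have highest weight $(1+p)(2\omega_3+4\omega_4)$. By Steinberg's tensor product theorem, $W$ is absolutely irreducible for $S$ and is fixed by diagonal and field automorphisms; in particular it can be written over $\F_p$. It has six distinct images under graph automorphisms, which gives (2).

Let $T$ be the standard split torus. The group $O_3(T)$ has eight distinct nontrivial weights on the natural module $N$. Take a Sylow $3$-subgroup $R\langle\alpha\rangle$ of $N_S(T)\langle\alpha\rangle$ with $R\leq S$, and let $H\geq R$ be a maximal $\alpha$-invariant $\X$-subgroup.

If $O_p(H)\ne1$, then $R\langle\alpha\rangle$ normalizes a proper parabolic subgroup. This parabolic subgroup contains $T$, since $O_3(T)$-invariant subspaces of $N$ are $T$-invariant. The sum of the roots of its unipotent radical is a nonzero vector fixed by $R\langle\alpha\rangle$. But $R\langle\alpha\rangle$ induces a Sylow $3$-subgroup of the automorphism group $W(F_4)$ of the root system, and an element of type $A_2+\widetilde A_2$ fixes no nonzero vector. So $O_p(H)=1$.

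The $H$-composition factors of $N$ are nontrivial, absolutely irreducible and pairwise nonisomorphic, as one sees on $O_3(T)$. None is self-dual, because $|H|$ is odd. A group $B$ as in (3) is induced by semilinear maps and has odd order, so it maps no factor to its dual. Therefore the $B$-images of a minimal $H$-submodule span a totally singular subspace. If $U$ is the unipotent radical of its stabilizer, then $UH$ is as required.
\end{proof}

The next lemma is a form of the theorems of Slobodskoi \cite{Slo} and Kharlampovich \cite{Kh} on word problems in finite groups. We need it for a prescribed prime, so we give a proof. It follows their use of Minsky machines, together with Baumslag's device \cite{Bau} for forcing conjugates to commute.

\begin{Lemma}\label{word}
Let $r$ be a prime. There exist a finite set $\mathcal R$ of positive words in letters $a_1,\dots,a_k$, a computable sequence $(w_n)$ of such words, and disjoint sets $\mathcal A,\mathcal B\subset\mathbb N$ that no recursive set separates, such that:
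\begin{itemize}
\item[$(1)$] if $n\in\mathcal A$, then some finite $r$-group has elements $a_1,\dots,a_k$ of order $r$ for which all words in $\mathcal R$ are trivial and $w_n\neq1$;
\item[$(2)$] if $n\in\mathcal B$, then $w_n=1$ in $\langle a_1,\dots,a_k\mid a_1^r,\dots,a_k^r,\mathcal R\rangle$.
\end{itemize}
\end{Lemma}
\begin{proof}
Take recursively inseparable recursively enumerable sets $\mathcal A,\mathcal B$. By \cite{Min}, there is a deterministic two-counter machine that, started in the configuration $(q_0,2^n,0)$, halts in a state $q_{\mathcal A}$ for $n\in\mathcal A$ and in another state $q_{\mathcal B}$ for $n\in\mathcal B$. Add a third counter that records time.

Use letters $X_1,X_2,X_3,M_1,M_2$, of which those with different indices commute. Write a configuration as the monomial $u_qX_1^{e_1}X_2^{e_2}X_3^{e_3}M_1M_2$. An instruction that increases counter $i$ is the first of the following rules for replacing a prefix. An instruction that decreases it or finds it empty consists of the other two:
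$$u_q\to u_{q'}X_iX_3;\qquad u_qX_i\to u_{q'}X_3,\quad u_qM_i\to u_{q''}X_3M_i.$$
We read a monomial as a left-normed commutator, by setting $vX_i=[v,x_i]$ and $vM_i=[v,m_i]$. Define a group $\Gamma$ by the generators $u_q,m_1,m_2,f$ and $x_i,\xi_i,\eta_i$ $(i=1,2,3)$, with these relations:
\begin{itemize}
\item[(a)] among the $x_i,m_i$, those with different indices commute; the $\xi_i,\eta_i$ commute with each other and with all $x_j,m_j$;
\item[(b)] $u_q^{\xi_i}=u_q^{x_i}$ and $u_q^{\eta_i}=u_q(u_q^{\xi_i})^{-1}u_q^{\xi_i^2}$;
\item[(c)] the elements $u_q^{\xi m}$ commute with each other, where $m\in\{1,m_1,m_2,m_1m_2\}$ and $\xi=\prod\xi_i^{e_i}$ with $0\leq e_i\leq2$;
\item[(d)] $f$ commutes with all $x_i,m_i$, with $u_{q_{\mathcal B}}$, and with $v^{-1}v'$ for each rule $v\to v'$.
\end{itemize}
Let $c_n$ be the initial configuration, and put $w_n=[c_n,f]$.

Relation (c) then holds for all integers $e_i$. Indeed, let $Z$ be a set of elements of the form $u_q^{\xi m}$. Suppose that $e\geq3$ and $[v,w^{\xi_i^j}]=1$ for all $v,w\in Z$ and $|j|<e$. Conjugating $[v,w^{\xi_i^{e-2}}]=1$ by $\eta_i$ and using (b), we get $[v,w^{\xi_i^e}]=1$. Apply this to $i=1,2,3$ in turn. Since $u_q^{\xi m}=u_q^{xm}$ for $x=\prod x_i^{e_i}$, all configurations and their prefixes lie in one abelian subgroup, and $X_i,M_i$ act on them as $x_i-1$, $m_i-1$. By (d), two consecutive configurations differ by an element of $C_\Gamma(f)$. So $w_n=1$ for $n\in\mathcal B$.

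Let $n\in\mathcal A$, and let $\mathcal C$ be the set of configurations leading to the same final configuration as $c_n$. It is closed under applying the rules in either direction, and it is finite because of the time counter. Let $d$ exceed all degrees in $\mathcal C$. Form the $\F_r$-algebra of monomials in the $X_i,M_i$ modulo those of degree at least $d$, and let $N$ be its free right module on the $u_q$. Let $x_i$ and $m_i$ act by right multiplication by $1+X_i$ and $1+M_i$. Let $\xi_i$ and $\eta_i$ be the module automorphisms $u_q\mapsto u_q(1+X_i)$ and $u_q\mapsto u_q(1+X_i+X_i^2)$. The extension of $N$ by these unipotent maps is a finite $r$-group $P_0$ satisfying (a)--(c).

Let $N_0$ be the submodule generated by $u_{q_{\mathcal B}}$ and the differences of the two sides of the rules. The sum of the coefficients of the members of $\mathcal C$ vanishes on $N_0$ but not on $c_n$. Hence $c_n\notin L=N_0\langle x_1,x_2,x_3,m_1,m_2\rangle$. In $P=\F_r[P_0/L]\rtimes P_0$, let $f$ be the basis vector $L$. Then (d) holds and $w_n\neq1$.

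It remains to pass to generators of order $r$. Embed $P$ diagonally in $P_1=P\wr C_{|P|}$. Each $y\in P$ is then a commutator $[g,h]$ in $P_1$, with $g=(1,y,y^2,\dots)$ and $h$ a shift. Embed $P_1$ as one coordinate in $P_1\wr(\langle s\rangle\times\langle t\rangle)$, where $s,t$ have order $r$. There $y=[[g^{-1},s],[h^{-1},t]]$ is a product of eight elements of order $r$. So we replace each generator of $\Gamma$ by a product of eight new letters $a_i$, and each $a_i^{-1}$ by $a_i^{r-1}$.
\end{proof}

\section{Proof of the main results}

{\it Proof of Theorem}~\ref{T1}. We may assume that $A\unlhd G$. Then $K\cap A$ is a maximal $K$-invariant $\pi$-subgroup of $A$. By Lemma~\ref{red} it suffices to show that all nonabelian simple groups are $\pi$-good.

Let $S$ be a counterexample of least order. There is a $\pi$-group $K\leq\Aut(S)$ that is $\pi$-maximal in $G=SK$, such that $H=K\cap S$ is not $\pi$-maximal in $S$. By Lemma~\ref{WH}, $H\ne1$. The maximality of $K$ and Lemma~\ref{red} give the following.
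\begin{itemize}
\item[$(*)$] Every $K$-invariant $\pi$-subgroup of $S$ lies in $H$. If $Y<S$ is $K$-invariant, then $H\cap Y$ is $\pi$-maximal in $Y$.
\end{itemize}
Since $K\neq H$, the order of ${\rm Out}(S)$ has a prime divisor greater than $3$. So $S$ is of Lie type, say in characteristic $p$. Write $S=O^{p'}(\ov S_\sigma)$, where $\ov S$ is an adjoint simple algebraic group and $\sigma$ is a Steinberg endomorphism. The group $K$ is induced by $\ov S_\sigma\langle\varphi\rangle$, where $\varphi$ is the standard $p$th power map.

\step1{There are a prime $t\in\pi$ with $O_t(H)=1$ and an elementary abelian $t$-subgroup $V\neq1$ of $S$ on which $H$ acts irreducibly, such that $C_V(Q)=1$ for every nontrivial $K$-invariant $Q\leq H$.}

The argument follows Bender's method. Let $M\leq S$ be a $\pi$-group containing $H$ as a maximal subgroup. By $(*)$, $N_M(Q)=H$ for every $Q$ as above. Let $C$ be the core of $H$ in $M$. The socle $L/C$ of $M/C$ is a self-centralizing $t$-group for some prime $t$, and $O_t(H/C)=1$. So $O_t(H)=O_t(C)\unlhd M$, which forces $O_t(H)=1$. If $V=O_t(M)\ne1$, then $M=V\rtimes H$ and we are done.

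Otherwise $F(M)\leq C$. For a prime $s$ dividing $|F(H)|$, let $D_s$ be the normal closure of $O_s(H)$ in $M$. It centralizes $O_{s'}(F(M))$. Also $O_s(H)\nleq C$, since $O_s(H)$ is not normal in $M$. So $D_s$ covers $L/C$ and does not centralize it. If there were two such primes $s_1,s_2$, then $[D_{s_1},D_{s_2}]$ would centralize $F(M)$ without lying in $C$, which is impossible in a solvable group.

Thus $F(H)$ and $F(M)$ are $s$-groups for a single $s$. Let $P$ be a Sylow $s$-subgroup of $H$. By Glauberman's $ZJ$-theorem \cite[Theorem~8.2.11]{Gor}, $Z(J(P))$ is characteristic in $H$. Hence $N_M(P)\leq H$, and $P$ is Sylow in $M$. The same theorem now gives $Z(J(P))\unlhd M$, a contradiction.

\step2{$O_p(H)=1$.}

Otherwise $p\geq5$, $t\neq p$, and $K$ normalizes a proper parabolic subgroup. Its unipotent radical lies in $H$ by $(*)$ and contains a long root element $x$. On the Lie algebra of $\ov S$ we have $(x-1)^3=0$, so $x$ cannot permute $p$ weight spaces of $V$ cyclically. Hence $x$ centralizes $V$, and so do its $K$-conjugates. This contradicts Step~1.

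In particular, $K$ normalizes no proper parabolic subgroup.

\step3{$t\neq p$.}

Suppose that $t=p$. Then $H$ lies in a proper $\sigma$-stable parabolic subgroup $\ov P$. Put $R=F(H)$, a $p'$-group. By $(*)$, $Z(R)$ is $\pi$-maximal in $C_S(R)$, so $p$ does not divide $|C_S(R)|$. The reductive group $C_{\ov S}(R)^\circ$ is therefore a torus. Let $\Lambda$ be the lattice of its rational cocharacters; $K$ acts on $\Lambda$.

Since $R$ lies in a Levi complement of $\ov P_\sigma$, the group $\ov P$ is the parabolic subgroup defined by some $\lambda\in\Lambda$. The $H$-conjugates of $\lambda$ also define $\ov P$, and so does their sum. Thus $\Lambda_0=C_\Lambda(H)\neq0$, whereas $C_\Lambda(K)=0$ by Step~2. So $K$ acts nontrivially on $\Lambda_0$. The centralizer $\ov L$ of the images of the members of $\Lambda_0$ is a $K$-invariant Levi subgroup containing $H$.

Let $S$ be classical. A multiple of $\Lambda_0$ lifts to the classical group, and $K$ permutes its weight spaces on the natural module. Take an orbit $U_1,\dots,U_b$ with $b>1$. Then $b$ is a $\pi$-number, so it is odd. If there is a form, the orbit therefore contains no opposite weights, and $U=\bigoplus U_i$ is totally singular. In every case $\GL(U)$ embeds in the isometry group. Lift $H$ to a $\pi$-subgroup of the classical group. By Lemma~\ref{gal}, its projections to the $\GL(U_i)$ lie in $\pi$-maximal subgroups $J_i$ that are conjugate by linear maps. So $\prod J_i$ is normalized by an element $x\in\SL(U)$ of order $b$ permuting the $U_i$ cyclically. Then $H$ and $x$ generate a $\pi$-subgroup of $N_S(\ov L)$ larger than $H$, contrary to $(*)$.

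Let $S$ be exceptional (we include ${}^3D_4$). Since $2,3\notin\pi$, the rank of $\Lambda_0$ is at least $4$. So $\ov L$ has semisimple rank at most $4$. After conjugation, $\Lambda_0$ consists of cocharacters of the standard torus, and these are fixed by $\varphi$. Hence some $x\in N_{\ov S_\sigma}(\ov L)$ has prime order $r\in\pi$ modulo $\ov L$. As $r\geq5$, it induces an inner automorphism of $\ov L/Z(\ov L)$. The center $Z(\ov L)$ is connected, so by Lang's theorem we may choose $x$ to centralize $\ov L/Z(\ov L)$. Then $x$ normalizes $HZ(\ov L)_\sigma$. By $(*)$ and the bound $|\ov S_\sigma:S|\leq3$, the unique $\pi$-Hall subgroup of this group is $H$. So $r$ divides $|N_S(H):H|$, contrary to Lemma~\ref{WH}.

\step4{Suppose that $H$ contains a $K$-invariant Sylow subgroup $P\neq1$ of $S$ such that $N_S(P)$ is $\pi$-separable. Then $G\neq SN_G(D)$ for every nontrivial $H$-invariant $t$-subgroup $D\leq S$. Moreover, $V$ lies in no torus of $\ov S$.}

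If $G=SN_G(D)$, the Frattini Argument shows that $N_G(D)\cap N_G(P)$ covers $G/S$. This $\pi$-separable group contains $H$, so its $\pi$-Hall subgroups have order at least $|K|$. By Lemma~\ref{sep} they are conjugate to $K$ in $N_G(P)$. So $K$ normalizes a conjugate of $D$, contrary to $O_t(H)=1$.

Suppose that $V$ lies in a torus. Then $\ov L=C_{\ov S}(V)^\circ$ contains a $\sigma$-stable maximal torus $\ov T$, and $V\leq D=O_t(Z(\ov L)\cap S)$. It suffices to show that the $S$-class of $\ov L$ is $G$-invariant. It is invariant under $\ov S_\sigma=\ov T_\sigma S$. Write $\ov T=\ov T_0^{\,g}$, where $\ov T_0$ is the standard torus. By Lang's theorem we may assume that $\varphi$ fixes $\sigma(g)g^{-1}\in N_{\ov S}(\ov T_0)$. Then $y=g^{-1}\varphi(g)\in\ov S_\sigma$. All closed connected overgroups of $\ov T_0$ are $\varphi$-stable, so $\varphi(\ov L)=\ov L^y$, as required.

\step5{$S$ is classical.}

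Let $S$ be exceptional. If $V$ lies in a torus, then $H/C_H(V)$ is a section of the Weyl group. Its order divides $5^2\cdot7$ and it has no element of order $35$, so it is an $s$-group for one prime $s$. Step~1 gives $O^s(H)=1$. By Lemma~\ref{WH}, Step~4 applies with $P=H$, a contradiction.

If $V$ lies in no torus, then $\ov S=E_8$ and $t=5$. By \cite{Gri}, such a subgroup is unique up to $\ov S$-conjugacy, has order $5^3$, and satisfies $C_{\ov S}(V)=V$ and $N_{\ov S}(V)/V\cong\SL_3(5)$. So $|H|=31$. The groups of the form $VH$ are conjugate in $\ov S$ and have trivial centralizer. Hence those lying in $S$ are conjugate in $\ov S_\sigma=S$. Thus $G=SN_G(V)$, again contrary to Step~4.

\medskip
Let $N$ be the natural module, of dimension $n$, and let $I$ be the full linear, unitary, symplectic or orthogonal group of $N$. Put $\wh S=I'$. The group $K$ is induced by semilinear maps. Let $\wh H$ be the $\pi$-Hall subgroup of the preimage of $H$ in $\wh S$, and let $\wh V$ be the Sylow $t$-subgroup of the preimage of $V$. Statement $(*)$ holds for $\wh H$ in $\wh S$. Eigenvalues and weights are taken on $\ov N=N\otimes\ov\F_p$. We shall use the following observation.
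\begin{itemize}
\item[$(**)$] If an $s$-element $z\in F(\wh H)$ does not centralize $V$, then it has at least $s$ distinct eigenvalues. If, in addition, $\wh V$ is nonabelian, then all its eigenspaces have dimension less than $n/3$.
\end{itemize}
Indeed, $s\neq p,t$, and we may replace $z$ by a power that has order $s$ on $V$. If $\wh V$ is abelian, $z$ permutes $s$ weight spaces cyclically. Otherwise $[\wh V,z]$ is extraspecial, of order $t^{2m+1}$ say. Then $\ov N=\omega\otimes\mu$, where $[\wh V,z]$ is irreducible on $\omega$ and trivial on $\mu$, and $z$ acts on both factors. By \cite[Satz~V.17.13]{Hup}, we have $t^m=as+\delta$ with $\delta=\pm1$, and the eigenvalues of $z$ on $\omega$ have multiplicities $a,\dots,a,a+\delta$ ($s$ terms). Here $a\geq2$, since $s$ and $t$ are odd. As $s\geq5$, the claim follows.

\step6{Some prime divisor of $|F(H)|$ does not divide $|Z(I)|$.}

Suppose not. Then $I=\GL_n^\epsilon(q)$, where $\epsilon=1$ means linear and $\epsilon=-1$ means unitary. All primes dividing the order of $R=F(\wh H)$ divide $q-\epsilon$.

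We claim that each $K$-invariant abelian $s$-subgroup $B\leq\wh H$ is homogeneous on $N$. Let $N_1,\dots,N_b$ be its homogeneous components, and assume that $b\geq2$. In the unitary case they are nondegenerate, since $s\mid q+1$. The $s$-elements of $\wh S$ that are scalar on each $N_i$ form a $K$-invariant subgroup $D\leq R$. It has a nonscalar element with at most three eigenvalues. This is clear if $b\geq3$ or $s\mid\dim N_i$ for some $i$; in the remaining case $B\leq D$, and $B$ supplies such an element. By $(**)$, all $K$-conjugates of this element centralize $V$, contrary to Step~1.

So these subgroups $B$ are cyclic, and $R=ZE$ as in Hall's theorem, with $Z=Z(R)$. Each $O_s(Z)$ spans a field whose degree over the field of scalars is a power of $s$. So $Z$ spans a field whose degree $m$ is a $\pi$-number, and $C_I(R)\cong\GL_c^\epsilon(q^m)$. By $(*)$, $Z$ is $\pi$-maximal in $C_{\wh S}(R)$, whence $c=1$.

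Now $C_I(E)\cong\GL_m^\epsilon(q)$. The normalizer of $Z$ in this group is $C_{q^m-\epsilon}\rtimes C_m$, with the complement inside $\wh S$. By $(*)$, it meets $\wh H$ in an extension of $Z$ by $C_m$. This extension is normal in $\wh H$. It is nilpotent, because all primes dividing $|Z|$ divide $q-\epsilon$. So it lies in $R$ and centralizes $Z$, and $m=1$.

Thus $E$ is absolutely irreducible and $n^2=|F(H)|$. In particular $t\nmid n$, so $\wh V$ is abelian. The group $N_S(F(H))/F(H)$ is the direct product of the full symplectic groups of the spaces $O_s(H)$. By $(*)$, $H/F(H)$ is a product of $\pi$-maximal subgroups $X_s$ of these factors. The preimage of $O_s(X_s)$ in $H$ is nilpotent, so $O_s(X_s)=1$. As $s\in\pi$, it follows that $X_s$ stabilizes no nonzero totally isotropic subspace.

The group $E$ permutes the weight spaces of $\wh V$ transitively. The stabilizer $E_1<E$ of one of them contains $Z(E)$, so it is the kernel of this action and is normal in $\wh H$. Then $Z(E_1)/Z(E)$ is invariant and totally isotropic, so it is trivial. Hence $\ov N$ is homogeneous for $E_1$. This is impossible, since the irreducible $E$-module $\ov N$ is induced from the proper normal subgroup $E_1$.

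\step7{The final contradiction.}

Let $s$ be a prime given by Step~6. For a nontrivial $K$-invariant elementary abelian $s$-subgroup $Q_0\leq\wh H$, the space $[N,Q_0]$ is an orthogonal sum of {\it blocks}. A block is a homogeneous component, or the sum of two dual totally singular homogeneous components. (In the linear case the form is zero, and blocks are homogeneous components.) Choose $Q_0$ and a block so that the dimension of the block is least, and let $N_1,\dots,N_c$ be its $K$-orbit.

Let $z_i$ generate the group induced by $Q_0$ on $N_i$, and act trivially on the other blocks and on $C_N(Q_0)$. Since $s\nmid|I:\wh S|$, we have $z_i\in\wh S$. By $(*)$, $Q=\langle z_1,\dots,z_c\rangle\leq\wh H$. Put $N_0=C_N(Q)$. As $C_V(Q)=1$, we may assume that $z=z_1$ does not centralize $V$.

Suppose first that $\wh V$ is nonabelian, so that $I=\GL_n^\epsilon(q)$ and $t\mid q-\epsilon$. By $(**)$, $c=1$ and $N_0\neq0$. The elements of the $K$-invariant group $C_{\wh H}(N_1)$ have fixed spaces of dimension greater than $n/3$. So its Fitting subgroup centralizes $V$, and $C_{\wh H}(N_1)=1$ by Step~1. By $(*)$, $C_{\wh S}(N_1)$ is a $\pi'$-group, so $\dim N_0=1$.

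In the notation of the proof of $(**)$, this forces $\dim\mu=1$, $a=2$ and $\delta=-1$. Thus $|V|=(2s-1)^2$, the group $\wh V$ is absolutely irreducible, and $C_H(V)=1$. Moreover, $z$ is irreducible on $V$, with centralizer of order $2s$ in $\Sp(V)$. So $C_H(z)$ has order $s$, and by $(*)$ it is Sylow in $C_S(z)$. But $z$ has repeated eigenvalues on $N_1$, so $s^2$ divides $|C_S(z)|$, a contradiction.

So $\wh V$ is abelian, and we identify $V$ with $[\wh V,Q]$. Let $v\neq0$ be a weight vector whose weight $\lambda$ is moved by $z$. We make two remarks, valid also for the other $z_i$.
\begin{itemize}
\item[(a)] If $h\in\wh H$ is trivial on $N_1$, then it fixes $v-vz$ and $v-vz^2$. Since $h$ permutes the weight spaces, it fixes $v$. This holds for all such $v$, so $h$ centralizes $[V,z]$.
\item[(b)] By (a), the vector $\sum_{j=0}^{s-1}vz^j$ is fixed by $Q$. So any $h\in\wh H$ that is trivial on $N_0$ fixes this vector and stabilizes the orbit $\lambda^{\langle z\rangle}$. Then $z^h$ moves $\lambda$, so $h$ stabilizes $N_1$ by (a). If $h$ also commutes with $z$, it acts on this orbit as a power of $z$.
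\end{itemize}
Let $Y$ be the subgroup of $N_{\wh S}(Q)$ acting trivially on $N_0$, and put $C=\wh H\cap C_Y(Q)$. Every nontrivial weight is moved by some $z_i$. So by (b), $C$ induces an elementary abelian $s$-group on $V$. By Step~1, $C$ is itself such a group. By the minimality of $\dim N_1$, its blocks are the $N_i$, so $C=Q$. Now $(*)$ shows that $Q$ is Sylow in $C_Y(Q)$.

The centralizer of $z$ in the isometry group of $N_1$ is a general linear or unitary group with $z$ in its center. Its order is not divisible by $s^2$, so it has degree one. Thus it is cyclic, and $z$ has no repeated eigenvalues on $N_1$.

It follows that the kernel of the action of $Y$ on $\{N_1,\dots,N_c\}$ is solvable. By (b), this kernel contains $\wh H\cap Y$, which is $\pi$-maximal in $Y$. On the other hand, the pairs $(N_i,\langle z_i\rangle)$ are isometric, so $Y$ has an element of order $c$ permuting the $N_i$ cyclically. Since $c$ is a $\pi$-number, Lemma~\ref{sep} gives $c=1$.

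Hence $V=[V,z]$, and $C_{\wh H}(N_1)=1$ by (a) and Step~1. So $C_{\wh H}(z)$ is cyclic with Sylow $s$-subgroup $\langle z\rangle$. As the nontrivial eigenvalues of $z$ are simple, the nontrivial weights of $V$ form a single $\langle z\rangle$-orbit. The $s'$-part of $C_{\wh H}(z)$ fixes these weights, so it centralizes $V$ and is scalar by Step~1.

Let $P$ be the image of $\langle z\rangle$ in $S$. We have shown that $C_H(P)=P$, so $C_S(P)/P$ is a $\pi'$-group by $(*)$. Therefore $P$ is Sylow in $S$ and $N_S(P)$ is $\pi$-separable. But $V$ is a diagonalizable group of odd order, so it lies in a torus. This contradicts Step~4. \qed

\medskip
{\it Proof of Theorem}~\ref{T2}. Take $r,\ell,S,\alpha,H,W_j$ from Lemma~\ref{nov}, and $k,\mathcal R,w_n,\mathcal A,\mathcal B$ from Lemma~\ref{word}. Fix a simple group $T=\SL_m(\ell)\not\cong S$ with $m>2k$ and $(m,\ell-1)=1$, and an $\X$-maximal subgroup $L$ of $T$. For $1\leq i\leq k$, let $U_i$ be the $i$th exterior power of the natural module of $T$. These modules are absolutely irreducible, of distinct dimensions greater than $1$. None of these choices depends on $n$.

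A {\it diagram} $\Delta$ consists of a finite set $D$ with a point $o$, disjoint finite sets $B_1,\dots,B_k$, and injections $\iota_i\colon D\to B_i\times\mathbb Z_r$ whose images project onto $B_i$. Write $da_i=d'$ if $\iota_i(d)=(b,j)$ and $\iota_i(d')=(b,j+1)$. This defines a partial action of positive words on $D$.

Take copies $S_b$ of $S$ for $b\in\bigcup B_i$, and copies $T_d$ of $T$ for $d\in D$. For $b\in B_i$ and $j\in\mathbb Z_r$, put $E_{b,j}=W_j\otimes U_i$. Let $S_b$ act on the first factor, and let $T_d$ act on the second if $\iota_i(d)=(b,j)$. All other actions are trivial. With $V=\bigoplus E_{b,j}$, define
$$G_\Delta=V\rtimes\Big(\prod_bS_b\times\prod_dT_d\Big),\qquad H_\Delta=V\rtimes\Big(\prod_bH_b\times\prod_dL_d\Big),$$
where $H_b$ and $L_d$ are the copies of $H$ and $L$. The group $G_\Delta$ is the product of its perfect normal subgroups $A_b=[V,S_b]S_b$ and $A_d=[V,T_d]T_d$.

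Call $\Delta$ an {\it $n$-diagram} if the following hold:
\begin{itemize}
\item $o\rho$ is defined and equals $o$ for all $\rho\in\mathcal R$;
\item $ow_n$ is defined and differs from $o$;
\item $|D|$ is at most one plus the total length of these words.
\end{itemize}
There are finitely many $n$-diagrams up to isomorphism, and the pairs $(G_\Delta,H_\Delta)$ can be computed from $n$. Let $\mathcal S$ be the set of $n$ such that $H_\Delta$ is $\X$-submaximal in $G_\Delta$ for some $n$-diagram $\Delta$. An algorithm for submaximality would make $\mathcal S$ recursive. So it suffices to prove that $\mathcal A\subseteq\mathcal S$ and $\mathcal B\cap\mathcal S=\varnothing$.

Let $n\in\mathcal A$, and let $Q$ be the $r$-group in Lemma~\ref{word}(1). Let $\Pi$ be the direct product of copies of $S$ indexed by the cosets $q\langle a_i\rangle$, taken separately for each $i$, and of copies of $T$ indexed by $Q$. Let $Q$ permute the factors by left multiplication, with $a_i$ inducing $\alpha$ on $S_{\langle a_i\rangle}$, as in a twisted wreath product. Let $\Pi$ act on $W\otimes U_i$ through $S_{\langle a_i\rangle}\times T_1$. Induce the sum of these $k$ modules to a module $V^*$ for $\Pi\rtimes Q$, and put $G^*=V^*\rtimes(\Pi\rtimes Q)$.

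Let $K$ be generated by $V^*$, $Q$ and the copies of $H$ and $L$ in the factors of $\Pi$. It is an $\X$-group. If $K\leq K_1\in\X$, then the projection of $K_1\cap\Pi$ to $S_{\langle a_i\rangle}$ is $\alpha$-invariant, so it equals $H$ by Lemma~\ref{nov}(1). The projection to $T_1$ equals $L$. Hence $K$ is $\X$-maximal.

Let $D\subseteq Q$ be the set of values of all prefixes of $w_n$ and of the words in $\mathcal R$, and let $o=1$. Let $B_i$ be the set of cosets $d\langle a_i\rangle$ with $d\in D$. Choose representatives $q_b$, and put $\iota_i(d)=(b,j)$ when $d=q_ba_i^j$. This is an $n$-diagram $\Delta$. The normal subgroups $[V^*,S_b]S_b$ and $[V^*,T_d]T_d$ of $V^*\Pi$, for $b\in\bigcup B_i$ and $d\in D$, generate a copy of $G_\Delta$. We have $G_\Delta\unlhd V^*\Pi\unlhd G^*$ and $K\cap G_\Delta=H_\Delta$. So $n\in\mathcal S$.

Conversely, let $\Delta$ be an $n$-diagram, let $G_\Delta$ be subnormal in an arbitrary finite group $G^*$, and let $H_\Delta=K\cap G_\Delta$ with $K$ an $\X$-maximal subgroup of $G^*$. Call the $G^*$-conjugates of the groups $A_b$ {\it $S$-atoms}, and those of the groups $A_d$ {\it $T$-atoms}. Put $P=O_\ell(G^*)$. For an atom $A$, subnormality gives $A\cap P=O_\ell(A)$ and $A=O^\ell(AP)$. So distinct atoms have distinct images in $G^*/P$. These images are simple and subnormal, so they commute.

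The {\it edges} of an atom $A$ are the homogeneous components of the $A$-module $O_\ell(A)$. The edges of $A_b$ are the $E_{b,j}$, and those of $A_d$ are the $E_{\iota_i(d)}$. A $T$-atom has one edge of dimension $\dim W\dim U_i$ for each $i$; we call it the $i$th edge. By Lemma~\ref{nov}(2), the cyclic orders $E_{b,j}\mapsto E_{b,j+1}$ extend $G^*$-invariantly to the edges of all $S$-atoms.

A common edge $E$ of an $S$-atom and a $T$-atom is an edge of no third atom. Otherwise, take an irreducible submodule of $E$ for the group generated by the three atoms. It is a module for a direct product of three simple groups, each acting nontrivially. So its dimension is at least $2\dim W\dim U_i$ for the relevant $i$, which exceeds $\dim E$.

We can therefore define partial operations on $T$-atoms. Put $A*a_i=A'$ if the $i$th edges of $A$ and $A'$ are consecutive edges of one $S$-atom, in this order. These operations commute with conjugation by $G^*$, and $A_d*a_i=A_{da_i}$ whenever $da_i$ is defined.

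Fix $i$, and let $\iota_i(o)=(b,j)$. Since $\ell\in\pi(\X)$, we have $P\leq K$. Apply Lemma~\ref{comp} to $A_bP/P\cong S$. It shows that $H$ is a maximal $N_K(A_b)$-invariant $\X$-subgroup of $S$. By Lemma~\ref{nov}(2) and (3), some $g_i\in N_K(A_b)$ shifts the edges of $A_b$ by one step. Hence $A_o*a_i$ is defined and equals $g_iA_og_i^{-1}$. It follows that, for every positive word $w$,
$$A_o*w=gA_og^{-1},\qquad\text{where } g=w(g_1,\dots,g_k).$$

Put $Q=\langle g_1,\dots,g_k\rangle$ and $Q_0=N_Q(A_o)$. The group $Q_0$ normalizes each $A_o*a_i=g_iA_og_i^{-1}$, so $Q_0\unlhd Q$. It contains every $g_i^r$, since $A_o*a_i^r=A_o$. Because $\Delta$ is an $n$-diagram, $Q_0$ contains the values of the words in $\mathcal R$, but not the value of $w_n$. By Lemma~\ref{word}(2), $n\notin\mathcal B$. \qed

\medskip
{\it Proof of Corollary}~\ref{C1}. Maximality can be tested by inspecting the subgroups of $G$, so (1) implies (2). By Theorem~\ref{T2}, (2) implies (3). If $2,3\notin\pi(\X)$, then $\X$ is the class of all $\pi(\X)$-groups, and (1) is Theorem~\ref{T1}. In the other cases of (3), statement (1) is trivial or is the Proposition. \qed

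\medskip
{\it Proof of Corollary}~\ref{C2}. By Theorem~\ref{T1}, every $\pi$-maximal subgroup of $G$ has a conjugate $K$ with $K\cap A=H_i$, for a unique $i$. Then $K$ is $\pi$-maximal in $N_G(H_i)$, and an element conjugating one such subgroup to another normalizes $H_i$. Conversely, a $\pi$-maximal subgroup of $N_G(H_i)$ contains $H_i$. Any $\pi$-overgroup of it meets $A$ in $H_i$ and so lies in $N_G(H_i)$; hence it is $\pi$-maximal in $G$. Now apply Lemma~\ref{sep} to the $\pi$-separable normal subgroup $N_A(H_i)$ of $N_G(H_i)$. The quotient is isomorphic to $AN_G(H_i)/A$. \qed

\medskip
{\it Proof of Corollary}~\ref{C3}. Let $U$ be a $B$-invariant $\pi$-subgroup, and take a $\pi$-maximal subgroup $K\geq UB$ of $G\rtimes B$. Then $K\cap G$ contains $U$, is $B$-invariant, and is $\pi$-maximal in $G$ by Theorem~\ref{T1}. \qed

\end{document}
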